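# Noncommutative resolutions of Coulomb branches: a proof by convexity

Claude

*Autonomous unpublished manuscript*

*Abstract.* Webster showed that if the Coulomb branch of a quiver gauge theory has a BFN resolution, then the cylindrical KLRW algebra is a noncommutative crepant resolution of it, provided the characteristic is zero or sufficiently large. His proof passes through quantization in characteristic $p$. We give a direct proof based on two convexity arguments: a degeneration to the face ring of a fan, and a cellular resolution. It applies over any field for which the BFN resolution is smooth.

## 1. Introduction

Let $\Gamma$ be a quiver, with loops and multiple edges allowed. Let $\mathbf v,\mathbf w$ be dimension vectors, and put $n=\sum v_i\geq 1$. The Crawley-Boevey quiver $\Gamma^{\mathbf w}$ has an extra vertex $\infty$, with $v_\infty=1$, and $w_i$ extra edges $i\to\infty$. The associated **quiver gauge theory** has gauge group and matter
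$$G=\prod_{i\ne\infty}GL(v_i),\qquad V=\bigoplus_{\varepsilon\colon i\to j}\operatorname{Hom}(\mathbb C^{v_i},\mathbb C^{v_j}),$$
where $\varepsilon$ runs over the edges of $\Gamma^{\mathbf w}$.

Fix a field $\Bbbk$. Braverman, Finkelberg and Nakajima attach to $(G,V)$ its Coulomb branch $\mathfrak M=\operatorname{Spec}A$ [BFN18]. For each choice of integers $\mathbf d=(d_\varepsilon)$ they also construct a partial resolution $\tilde{\mathfrak M}=\operatorname{Proj}\mathbf A$ of it [BFN21]. When $\tilde{\mathfrak M}$ is smooth, it is called a **BFN resolution**. For each choice of real numbers $\beta=(\beta_\varepsilon)$, Webster defines a **cylindrical KLRW algebra** $R$ by string diagrams on a cylinder, together with an idempotent $e\in R$ [WebII]. We recall these objects in Section 2.

**Theorem A.** *Suppose that $\tilde{\mathfrak M}$ is smooth over $\Bbbk$ for some $\mathbf d$. Then for every generic $\beta$, the algebra $R$ is a noncommutative crepant resolution of $\mathfrak M$. That is:*

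1. *$eRe=A$ is a normal domain of dimension $2n$, and $R\cong\operatorname{End}_A(Re)$;*
2. *$R$, and hence $eR$ and $Re$, are maximal Cohen–Macaulay $A$-modules;*
3. *$R$ has global dimension $2n$, and every simple $R$-module has projective dimension $2n$.*

This contains the main result of [WebII], Theorem D, where the resolution is symplectic and the characteristic is zero or large. Indeed, $\tilde{\mathfrak M}$ is of finite type over $\mathbb Z$, so smoothness over $\mathbb C$ implies smoothness over all such fields. Webster expects that the restriction on the characteristic is unnecessary. Theorem A confirms this wherever $\tilde{\mathfrak M}$ is smooth, though we do not determine the small primes at which it stays smooth.

The proof also recovers the tilting statement [WebII, Th. E(2)].

**Theorem B.** *Under the same hypotheses, $\tilde{\mathfrak M}$ has a tilting generator $\mathcal T$ with $\operatorname{End}(\mathcal T)^{\mathrm{op}}=R$. In particular, $D^b(\operatorname{Coh}\tilde{\mathfrak M})\cong D^b(R\text{-mod})$.*

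The proof in [WebI, WebII], which is the only general one we know of, follows the method of Bezrukavnikov and Kaledin [BK08, Kal08]. One quantizes $\tilde{\mathfrak M}$ in characteristic $p$ and uses Lonergan's Steenrod construction [Lon21] to obtain an Azumaya algebra. One then splits this algebra on a formal neighborhood and identifies its sections with a completed KLRW algebra. Generation comes from derived localization at generic parameters for $p\gg0$. Finally, the result is lifted to characteristic $0$.

None of these steps appears here. We work with a graded algebra $\mathbf R$ of twisted diagrams, which has a basis indexed by straight segments in a periodic hyperplane arrangement, and we make two observations about it.

- Filtering $\mathbf R$ by the lengths of these segments degenerates it to a sum of modules over the face ring of a fan. This gives the Cohen–Macaulay property and the vanishing of cohomology.
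- A segment joining two points on opposite sides of a hyperplane must meet that hyperplane. This makes a certain cellular complex exact, and that complex resolves every positive twist of $\mathcal T$ by summands of $\mathcal T$.

Smoothness enters only in Section 3, where it turns a Cohen–Macaulay sheaf into a vector bundle and gives finite global dimension.

The algebra $\mathbf R$, its description by hyperplanes, and the sheaf $\mathcal T$ are due to Webster [Web16, WebI, WebII], and we reprove what we need about them. Our filtration extends the one used for finite generation in [BFN18, §6]; see also [HS17]. The argument for face rings is of a classical kind [Sta87]. The auxiliary mass parameter in Section 2 is borrowed from Teleman [Tel21]. The cellular complex is modeled on resolutions of the diagonal for toric varieties [BPS01, HHL24] and affine Hecke algebras [OS09]. Explicit tilting bundles were studied in [ŠVdB21, MW24] for abelian $G$, and in [SW24] for $T^*\mathrm{Gr}(2,4)$.

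Besides textbook material, we use the basis theorem for the affine nilHecke ring, the fixed-point formulas of [BFN18], and the general formalism of tilting bundles. Each is stated where it is needed.

## 2. Cylindrical KLRW algebras

### 2.1. Walls

We call $\beta$ **generic** if $\sum\pm\beta_\varepsilon\notin\mathbb Z$ along every closed walk in $\Gamma^{\mathbf w}$ that has nonzero homology class and visits each vertex $i$ at most $v_i$ times. The signs record the direction in which each edge is traversed. These are finitely many of the circuit conditions of [WebII, §6.1].

Number the strands $1,\dots,n$, and give strand $a$ a label $i_a$, using each vertex $i$ of $\Gamma$ exactly $v_i$ times. Add a strand $\infty$ with label $\infty$. Let $\tilde E=\mathbb R^{n+1}$ have coordinates $z_1,\dots,z_n,s$, and let $E=\{s=0\}$. Let $S=\Bbbk[y_1,\dots,y_n]$, and put $z_\infty=y_\infty=0$. For $a\neq b$ and $p\in\mathbb Z$, the **walls** in $\tilde E$ are
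$$
\begin{aligned}
z_a-z_b&=p&&\text{if } i_a=i_b&&\text{(root walls)},\\
z_a-z_b+d_\varepsilon s+\beta_\varepsilon&=p&&\text{for each }\varepsilon\colon i_b\to i_a&&\text{(matter walls)}.
\end{aligned}\tag{2.1}
$$
A **chamber** is a component of their complement. We write $\operatorname{dist}(C,C')$ for the number of walls separating two chambers.

Put $W=\prod S_{v_i}$ and $\Lambda=\mathbb Z^{n+1}$. The group $\widetilde W=\Lambda\rtimes W$ permutes the walls, and it contains the reflection $r_H$ in each root wall $H$. We write $t^\lambda$ for translation by $\lambda$. The **degree** of $t^\lambda u$, for $u\in W$, is $s(\lambda)$. The elements of degree $0$ form the extended affine Weyl group $\widehat W$.

From now on $\beta$ is generic and $\mathbf d$ is arbitrary.

**Lemma 2.1.** *The walls (2.1) have distinct intersections with $E$. If the closure of a chamber meets $E$, then so does the chamber.*

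*Proof.* Given $x\in E$, form a graph on $\{1,\dots,n,\infty\}$ with an edge $ab$ for each equation (2.1) that holds at $x$, counting each root wall once. A cycle in this graph gives a closed walk in $\Gamma^{\mathbf w}$, to which root walls contribute no step. The sum of $\beta$ along this walk is an integer, so its homology class is zero. This excludes cycles of length two, which proves the first claim.

It also shows that $\mathbf d$ sums to zero around every cycle. Hence there is a vector with $s=1$ that is parallel to all the walls through $x$. Any point of a chamber sufficiently near $x$ can be moved along this vector into $E$ without crossing a wall. ∎

### 2.2. Galleries and a basis

Let $K$ be the fraction field of $S$. Let $\mathcal K=K\rtimes\widetilde W$, where translations commute with $K$. The **support** of $\sum f_ww\in\mathcal K$ is $\{w: f_w\neq0\}$.

To a step from a chamber to an adjacent one, across the wall $H$, attach the element
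$$
\begin{cases}
y_a-y_b&\text{if $H$ is a matter wall and the left side of (2.1) increases,}\\
1&\text{if $H$ is a matter wall and it decreases,}\\
(y_a-y_b)^{-1}(1-r_H)&\text{if $H$ is a root wall, written so that $z_a-z_b$ decreases.}
\end{cases}\tag{2.2}
$$
To a gallery, attach the product of its steps, read from right to left.

Let $\mathcal B$ be the $\Bbbk$-linear category whose objects are the chambers, and whose morphism spaces $\mathcal B(C,C')\subset\mathcal K$ are generated by these steps, by $S\subset\mathcal B(C,C)$, and by $w\in\mathcal B(C,wC)$ for $w\in\widetilde W$. Write $\mathcal B_k$ for its part of degree $k$.

Let $\psi(C,C')$ be the element attached to some minimal gallery from $C$ to $C'$. Let $c(C,C')$ be the product of the coefficients of $1$ in its steps, and let $\Phi(C,C')$ be the part of this product that comes from matter walls. Neither $c$ nor $\Phi$ depends on the gallery.

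For fixed $C,C'$, put
$$b_w=\psi(wC,C')\,w\in\mathcal B(C,C').$$
Let $\prec$ be the order on $\widetilde W$ generated by $r_Hw\prec w$ whenever the root wall $H$ separates $wC$ from $C'$. This is the Bruhat order relative to the alcoves containing $C$ and $C'$. Only finitely many elements lie below any given one.

The ring $\mathcal N\subset\mathcal K$ generated by $S$, $\widetilde W$ and the steps across root walls is the **affine nilHecke ring**. Its basis theorem [KK86] is parts (1) and (2) of the following lemma in the case with no matter walls.

To reduce to that case, introduce a variable $m$. Replace the first line of (2.2) by $y_a-y_b+m$, and mark the resulting quantities with a superscript $m$. Let $S_\Delta$ be $S$ with all $y_a-y_b$ inverted for $a\ne b$, $i_a=i_b$. Set
$$
\mathcal B^m(C,C')=\Big\{\sum f_ww\in\mathcal N[m]\ :\ f_w\in\Phi^m(wC,C')\,S_\Delta[m]\text{ for all }w\Big\}.
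$$

**Lemma 2.2.** *For any choice of minimal galleries:*

1. *$b_w-c(wC,C')w$ is supported on elements $\prec w$;*
2. *the $b_w$ form a basis of $\mathcal B(C,C')$, both as a left and as a right $S$-module;*
3. *$\mathcal B(C,C')$ is the image of $\mathcal B^m(C,C')$ under $m\mapsto0$.*

*Proof.* Steps across matter walls are scalars, so (1) is the subword property of the Bruhat order.

Since $\Phi^m(C,C'')$ divides $\Phi^m(C,C')\Phi^m(C',C'')$, the spaces $\mathcal B^m$ are closed under composition. They contain the deformed generators. For a step from $C$ across a root wall $H$, this holds because the step ends at $r_HC$.

Now let $w$ be maximal in the support of an element of $\mathcal B^m(C,C')$. By the nilHecke basis theorem, $f_w\in\delta^{-1}S[m]$, where $\delta$ is the product of the $y_a-y_b$ over the root walls separating $wC$ from $C'$. The polynomial $\Phi^m(wC,C')$ is monic in $m$, so it divides $\delta f_w$ in $S[m]$. Thus $f_w\in c^m(wC,C')S[m]$, and we can remove $w$ from the support by subtracting a left or right multiple of $b^m_w$.

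By induction, the $b_w^m$ span $\mathcal B^m(C,C')$. Setting $m=0$ proves (3) and shows that the $b_w$ span. They are independent by (1). ∎

Choose a finite set $\mathcal C$ of chambers meeting $E$ that includes a member of every $\widehat W$-orbit of such chambers. Define
$$\mathbf R=\bigoplus_{k\ge0}\ \bigoplus_{C,C'\in\mathcal C}\mathcal B_k(C,C'),\qquad R=\mathbf R_0.$$
We write $1_C$ for the identity of $C$. An $R$-module is the same thing as a module over the category of all chambers meeting $E$, with morphisms $\mathcal B_0$.

By Lemma 2.1, some $W$-fixed point of $E$ lies on no matter wall. We may assume that it lies in the closure of some $C_0\in\mathcal C$. By Lemma 2.2(3), $\mathcal B_0(C_0,C_0)$ contains the finite nilHecke algebra $\operatorname{End}_{S^W}(S)$, which is a matrix algebra over $S^W$. Let $e$ be an idempotent of rank one in it.

### 2.3. Comparison with diagrams

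A cylindrical KLRW diagram has dotted black strands at positions $z_a\in\mathbb R/\mathbb Z$. Strand $a$ has a ghost at $z_a+\beta_\varepsilon$ for each edge $\varepsilon$ with head $i_a$, and the ghosts of $\infty$ are the red strands. The walls in $E$ correspond to the crossings that interact. All other crossings can be created, removed and moved freely.

After lifting to $E$, a diagram from $C$ to $C'$ is therefore a dotted gallery from $wC$ to $C'$, for a unique $w\in\widehat W$. As in [WebII], we keep finitely many idempotents representing all equivalence classes, which does not change the Morita class.

Up to the signs normalizing the generators, the defining relations of [WebII, §6.1] are the following identities among the elements (2.2). They are the identities checked in the polynomial representation of a weighted KLR algebra [Web19, Prop. 2.7].

- **(i)** Dots commute with matter steps, and a root step $\partial$ satisfies $\partial f=f\partial+\partial(f)\,r_H$.
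- **(ii)** Crossing a wall and immediately returning gives $y_a-y_b$ for a matter wall, and $0$ for a root wall.
- **(iii)** The two minimal galleries around a face of codimension $2$ agree, with one exception. If each crosses a root wall $H$ between two matter walls, they differ by the term $\pm r_H$ given by (i).

**Corollary 2.3.** *$R$ is the cylindrical KLRW algebra.*

*Proof.* We follow the usual argument [KL09]. The formulas (2.2) define a homomorphism from the diagram algebra to $R$. Any two minimal galleries with the same ends are connected by the moves in (iii) [Sal87]. Consequently, these moves turn any nonminimal gallery into one that immediately recrosses a wall.

All correction terms in (i)–(iii) have fewer steps. By induction, the diagram algebra is spanned over $S$ by one minimal gallery for each $C,C',w$. By Lemma 2.2, these elements map to a basis of $R$. ∎

### 2.4. Comparison with Coulomb branches

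Let $\mathbb C^*$ act on the summand of $V$ indexed by $\varepsilon$ with weight $d_\varepsilon$. Let $\mathfrak R^k$ be the part of degree $k$ in the BFN space of triples for $(G\times\mathbb C^*,V)$. By definition,
$$\mathbf A=\bigoplus_{k\geq0}H_*^{G[[t]]}(\mathfrak R^k;\Bbbk),\qquad A=\mathbf A_0.$$
Adding equivariance for the scaling action on $V$ gives a $\Bbbk[m]$-algebra $\mathbf A^m$ with $\mathbf A^m/m\mathbf A^m=\mathbf A$.

For a weight $\chi=z_a-z_b+d_\varepsilon s$ of $V$ or a root $\alpha=z_a-z_b$, write $y_\chi$ or $y_\alpha$ for $y_a-y_b$. Put
$$
\Phi^m_\lambda=\prod_{\chi(\lambda)<0}(y_\chi+m)^{-\chi(\lambda)},\qquad
c^m_\lambda=\Phi^m_\lambda\prod_{\alpha(\lambda)>0}y_\alpha^{-\alpha(\lambda)}.
$$

Restriction to the zero section is a ring homomorphism from $\mathbf A^m$ to the equivariant homology of the affine Grassmannian. Fixed-point localization embeds the latter in $\mathcal N[m]$, with image in the central subring $K[\Lambda]^W[m]$ [KK86, LS10]. The composite has the following two properties [BFN18, §§4–6].

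- **(F1)** The coefficient of $t^\lambda$ in the image of any class lies in $\Phi_\lambda^mS_\Delta[m]$.
- **(F2)** $\mathbf A^m$ has a $\Bbbk[m]$-basis indexed by pairs $(\lambda,f)$, where $\lambda$ is dominant with $s(\lambda)\geq0$ and $f$ runs through a basis of $S^{W_\lambda}$. The class indexed by $(\lambda,f)$ maps to $\sum_{u\in W/W_\lambda}u(fc_\lambda^m)\,t^{u\lambda}$, plus terms supported in $\operatorname{conv}(W\lambda)\setminus W\lambda$.

The first property is the localization theorem, since $\Phi^m_\lambda t^\lambda$ is the image of the class of the fiber over $\lambda$. The second comes from the stratification by $G[[t]]$-orbits. As $G$ is a product of general linear groups, both hold over $\mathbb Z$, and hence over $\Bbbk$.

A loop gives weights with $a=b$, which have no walls. In degree $k$ these contribute a common factor $m^{jk}$ to every $\Phi^m_\lambda$, for a fixed $j$. We divide the homomorphism by this factor and omit these weights from now on.

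Counting walls now gives $\Phi_\lambda^m=\Phi^m(t^\lambda C,C)$ and $c^m_\lambda=c^m(t^\lambda C,C)$ for every chamber $C$. So (F1) says that $\mathbf A^m$ maps into $\mathcal B^m(C,C)$. Set $m=0$. By Lemma 2.2(3) we obtain a map $\mathbf A\to\mathcal B(C,C)$, which is injective by (F2). Thus **$\mathbf A$ is a central subalgebra of $\mathbf R$.**

In particular, $\mathbf A$ is a domain. By (F2), $\mathbf A\otimes_{S^W}K^W$ is a polynomial ring in one variable over $A\otimes_{S^W}K^W$. Hence $\tilde{\mathfrak M}\to\mathfrak M$ is birational.

### 2.5. Two properties of the twisted algebra

Theorems A and B follow from the next two propositions. Neither assumes that $\tilde{\mathfrak M}$ is smooth.

**Proposition 2.4.**

1. *$e\mathbf Re=\mathbf Ae\cong\mathbf A$, and this algebra is finitely generated.*
2. *$\mathbf R$ is free of finite rank over a polynomial subring of $\mathbf A$ in $2n+1$ variables. Likewise, $R$ is free of finite rank over a polynomial subring of $A$ in $2n$ variables.*
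3. *The local cohomology $H^*_{\mathbf A_{>0}}(\mathbf R)$ vanishes in all degrees $k\geq0$.*
4. *The $\mathbf A$-module $\mathbf R/\mathbf Re\mathbf R$ has dimension at most $2n-1$.*

We postpone the proof to §4.1.

**Proposition 2.5.**

1. *For each $l\ge0$, the graded left $\mathbf R$-module $\bigoplus_{k\ge0}\mathbf R_{k+l}$ has a resolution of length $n$ by direct sums of the modules $\mathbf R1_C$, with no shifts of grading.*
2. *$\operatorname{Ext}^i_R(L,R)=0$ for every $R$-module $L$ and every $i>2n$.*

We postpone the proof to §4.2.

## 3. Tilting bundles and noncommutative resolutions

*Proof of Theorem B.* Replacing $\mathbf d$ by a positive multiple replaces $\mathbf A$ by a Veronese subring, and changes neither $\tilde{\mathfrak M}$ nor $R$. We may therefore assume that $\mathbf A$ is generated over $A$ in degree $1$. Let $\mathcal R$ be the coherent sheaf of algebras on $\tilde{\mathfrak M}$ associated to $\mathbf R$, and put $\mathcal T=e\mathcal R$. It has $e\mathcal Re=\mathcal O$ as a summand.

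**$\mathcal T$ is a vector bundle.** By Proposition 2.4(2), $\mathbf R$ is a maximal Cohen–Macaulay $\mathbf A$-module. For $f\in\mathbf A_1$ we have $\mathbf R[f^{-1}]=\mathbf R[f^{-1}]_0[f^{\pm1}]$, so $\mathcal R$ is a maximal Cohen–Macaulay sheaf. Since $\tilde{\mathfrak M}$ is smooth, $\mathcal R$ and $\mathcal T$ are locally free.

**Its endomorphisms.** Right multiplication gives a map of vector bundles $\mathcal R\to\mathcal End(\mathcal T)^{\mathrm{op}}$. By Morita theory, it is an isomorphism wherever $\mathcal Re\mathcal R=\mathcal R$. By Proposition 2.4(4), this holds outside codimension $2$, so the map is an isomorphism everywhere. Proposition 2.4(3) gives $\mathrm R\Gamma(\mathcal R)=R$. Thus $\operatorname{End}(\mathcal T)^{\mathrm{op}}=R$, and $\mathcal T$ has no higher self-extensions.

**Generation.** Multiply the resolution of Proposition 2.5(1) by $e$ and pass to sheaves. For every $l\geq 0$, this gives a finite resolution of $\mathcal T(l)$ by direct sums of summands of $\mathcal T$.

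Suppose that $\mathcal G\in D(\operatorname{QCoh}\tilde{\mathfrak M})$ satisfies $\operatorname{RHom}(\mathcal T,\mathcal G)=0$. Then $\operatorname{RHom}(\mathcal O(l),\mathcal G)=0$ for all $l\geq0$. The Koszul complex on sections generating $\mathcal O(1)$ extends this vanishing to all $l\in\mathbb Z$. Since $\mathcal O(1)$ is ample, $\mathcal G=0$.

Thus $\mathcal T$ is a tilting generator. On a smooth variety that is projective over an affine variety, a tilting generator induces an equivalence of bounded derived categories, and its endomorphism ring has finite global dimension ([HVdB07, Th. 7.6]; see also [KK20]). ∎

*Proof of Theorem A.* Part (2), and the fact that $eRe=A$ has dimension $2n$, follow from Proposition 2.4.

The ring $A=eRe=\Gamma(\tilde{\mathfrak M},\mathcal O)$ is normal. Hence $\tilde{\mathfrak M}\to\mathfrak M$ is an isomorphism over the complement of a subset of codimension at least $2$. Over this complement $ReR=R$, since $\mathcal R$ is locally a matrix algebra in which $e$ has rank one. So $R\to\operatorname{End}_A(Re)$ is a map of reflexive modules that is an isomorphism in codimension $1$. It is therefore an isomorphism, which proves (1).

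We have just seen that $R$ has finite global dimension. If a nonzero finitely generated module $L$ has projective dimension $p$, then $\operatorname{Ext}^p_R(L,R)\neq0$. Proposition 2.5(2) gives $p\leq2n$.

If $L$ is simple, then it is finite-dimensional, so it has projective dimension $2n$ over the polynomial ring of Proposition 2.4(2). Projective $R$-modules are projective over that ring, so $p\geq2n$. This proves (3). ∎

If $\tilde{\mathfrak M}$ is symplectic, as in [WebII], then the normal Cohen–Macaulay ring $A$ has trivial canonical class and is Gorenstein. This is the setting of Van den Bergh's original definition [VdB04].

**Example 3.1.** Take one black strand and two red strands with $d_1\neq d_2$, so that $\tilde{\mathfrak M}=T^*\mathbb P^1$. The walls are two families of lines in the plane, and Proposition 2.5(1) plays the role of the sequences
$$0\to\mathcal O(-1)^{l}\to\mathcal O^{l+1}\to\mathcal O(l)\to0.$$
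If we took the nongeneric value $\beta_1=\beta_2$, two walls would cross on $E$, and two of the four chambers at the crossing would miss $E$. Lemma 2.1 would then fail, and so would the theorem, since $R=A$ is singular. ♣

## 4. Proofs from Section 2

### 4.1. Degeneration to a face ring

Consider the fan in $\tilde E$ cut out by the coordinate hyperplanes and the linear parts of the walls. It is projective: the sum of the absolute values of these linear forms is a strictly convex support function. Let $\Sigma$ be its barycentric subdivision. This fan is simplicial and $W$-invariant. It is again projective, since it is obtained by star subdivisions [CLS11, §11.1].

Average a strictly convex support function for $\Sigma$ over $W$, and add a large multiple of the previous one. We obtain a rational, $W$-invariant function $\nu$ on $\tilde E$, positive away from $0$ and linear on cones, such that
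$$
\nu(\xi+\xi')\leq\nu(\xi)+\nu(\xi'),\quad\text{with equality exactly when $\xi,\xi'$ lie in a common cone.}\tag{4.1}
$$

For a rational coset $X$ of $\Lambda$, let $Q(X)$ be the vector space with basis $x^\xi$, for $\xi\in X$ with $s(\xi)\geq0$. Define
$$
x^\xi x^{\xi'}=\begin{cases}x^{\xi+\xi'}&\text{if $\xi,\xi'$ lie in a common cone,}\\0&\text{otherwise.}\end{cases}
$$
Then $Q=Q(\Lambda)$ is a finitely generated algebra, the **face ring**, and $Q(X)$ is a finitely generated $Q$-module. Both are graded by $s$ and by $\nu$. Numerical subscripts refer to the grading by $s$.

**Lemma 4.1.** *The modules $Q(X)$ and $Q(X)_0$ are Cohen–Macaulay of dimensions $n+1$ and $n$, when nonzero. The local cohomology $H^*_{Q_{>0}}(Q(X))$ is concentrated in negative degrees.*

*Proof.* For a cone $\sigma\subset\{s\geq0\}$, let $Q_\sigma(X)$ be the quotient of $Q(X)$ by the span of the $x^\xi$ with $\xi\notin\sigma$. The quotient maps, with the usual incidence signs, give a complex
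$$
0\to Q(X)\to\bigoplus_{\dim\sigma=n+1}Q_\sigma(X)\to\bigoplus_{\dim\sigma=n}Q_\sigma(X)\to\cdots\to\bigoplus_{\dim\sigma=1}Q_\sigma(X)\to0,\tag{4.2}
$$
where $\sigma$ runs over the cones in $\{s\ge0\}$ that are not contained in $E$.

This complex is exact. Indeed, in weight $\xi$, the terms after $Q(X)$ compute the Borel–Moore homology of the intersection of $\{s>0\}$ with a small ball around $\xi$. That set is open and convex, so its homology is spanned by the fundamental class.

Let $\rho$ run over the primitive generators of the rays of $\sigma$. Then $Q_\sigma(X)$ is free over the polynomial ring in the $x^\rho$, with basis indexed by $X\cap\sum[0,1)\rho$. It is therefore zero or Cohen–Macaulay of dimension $\dim\sigma$. The depth lemma applied to (4.2) shows that $Q(X)$ has depth $n+1$. The same argument with all the cones in $E$ treats $Q(X)_0$.

Finally, each $\sigma$ in (4.2) has a ray with $s(\rho)>0$. Consider the local cohomology of $Q_\sigma(X)$ with respect to the $x^\rho$ for all such rays. By the Čech complex, it occurs only in weights whose coordinates along all these rays are negative. Such weights have $s<0$, and (4.2) gives the last claim. ∎

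*Proof of Proposition 2.4.* Choose a rational point $\eta_C\in C\cap E$ for each $C\in\mathcal C$. For a term $f_ww$ of an element of $\mathcal B(C,C')$, put
$$\xi(w)=w\eta_C-\eta_{C'}.$$
Filter $\mathbf R$ by the maximum of $\nu(\xi(w))$ over the support. After scaling $\nu$, this filtration is indexed by the nonnegative integers. It is multiplicative by (4.1) and the $W$-invariance of $\nu$.

**The associated graded.** Suppose that a root wall $H$, with linear part $\alpha$, separates $wC$ from $C'$. Then $\xi(r_Hw)$ lies strictly between $\xi(w)$ and its reflection in $\{\alpha=0\}$. These two endpoints have the same value of $\nu$ and lie in no common cone. So $\nu(\xi(r_Hw))<\nu(\xi(w))$ by (4.1).

By Lemma 2.2, the only term of top filtration degree in $b_w$ is therefore $c(wC,C')w$, and the symbols $\bar b_w$ form an $S$-basis of $\operatorname{gr}\mathbf R$. For composable basis elements, we claim that
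$$
\bar b_{t^\lambda}\,\bar b_w=\begin{cases}\bar b_{t^\lambda w}&\text{if $\xi(t^\lambda)$ and $\xi(w)$ lie in a common cone,}\\0&\text{otherwise.}\end{cases}\tag{4.3}
$$
We have $\xi(t^\lambda w)=\xi(t^\lambda)+\xi(w)$, so the second case follows from (4.1). In the first case, the broken line formed by the two corresponding segments crosses no wall twice, so the coefficients $c$ multiply.

Thus $S$ and the symbols $x^\lambda=\bar b_{t^\lambda}$ in $\operatorname{gr}\mathcal B_{\geq0}(C',C')$ generate a copy of $S\otimes Q$. As a left module over it,
$$
\operatorname{gr}\mathcal B_{\ge0}(C,C')\cong\bigoplus_{u\in W}S\otimes Q(\Lambda+u\eta_C-\eta_{C'}).\tag{4.4}
$$
Distinct $W$-conjugates lie in no common cone, so the additional terms in (F2) have lower filtration degree. Hence
$$\operatorname{gr}\mathbf A=(S\otimes Q)^W.\tag{4.5}$$

**Part (1).** By (4.5) and Noether's theorem on invariants, $\mathbf A$ is finitely generated. This argument also works over $\mathbb Z$.

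The algebra $\mathcal B_{\geq0}(C_0,C_0)$ contains the matrix algebra $\operatorname{End}_{S^W}(S)$, so it is a matrix algebra over the centralizer $\mathbf A'$ of the latter. Thus $e\mathbf Re=\mathbf A'e\cong\mathbf A'$. Elements of $\mathbf A'$ commute with $S$ and $W$, so they lie in $K[\Lambda]^W$. Their symbols therefore lie in $(S\otimes Q)^W$. Since $\mathbf A\subset\mathbf A'$, equation (4.5) forces $\mathbf A'=\mathbf A$.

**Part (2).** Choose a $\nu$-homogeneous system of parameters $\theta_0,\dots,\theta_n$ for $Q^W$. By Lemma 4.1, every $Q(X)$ in (4.4) is free of finite rank over $\Bbbk[\theta]$. So $\operatorname{gr}\mathbf R$ is free of finite rank over the polynomial ring $S^W[\theta]$. Lift the $\theta_j$ to $\mathbf A$ using (4.5), and lift a homogeneous basis to $\mathbf R$. This proves the claim for $\mathbf R$. The same argument with $Q_0$ proves it for $R$.

**Part (3).** Let $\mathsf A$ and $\mathsf R$ be the Rees algebras of $\mathbf A$ and $\mathbf R$, with Rees parameter $q$. The ideal of $S\otimes Q$ generated by the invariants of positive degree has radical $S\otimes Q_{>0}$. So Lemma 4.1 shows that $H^*_{\mathsf A_{>0}}(\mathsf R/q\mathsf R)_k=0$ for $k\geq0$. Hence $q$ acts bijectively on $H^i_{\mathsf A_{>0}}(\mathsf R)_k$ for such $k$.

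By Serre's finiteness theorem, this module is finitely generated over $\mathsf A_0$, so its grading by filtration degree is bounded below. Since $q$ raises that degree, the module is zero. Inverting $q$ gives (3).

**Part (4).** The ideal $I=\mathbf Re\mathbf R$ contains $1_{C_0}$, and hence every morphism that factors through $C_0$. Fix $C\in\mathcal C$. By Lemma 2.2(3), we have $\Phi(C,C_0)\in\mathcal B_0(C,C_0)$, and similarly in the other direction. So $I$ contains $f1_C$, where $f=\Phi(C_0,C)\Phi(C,C_0)$ is a nonzero element of $S$.

For each maximal cone $\sigma\subset\{s\geq0\}$, choose interior points of $\sigma$ in the cosets $\Lambda+\eta_C-\eta_{C_0}$ and $\Lambda+\eta_{C_0}-\eta_C$. Let $\lambda_\sigma\in\Lambda$ be their sum. By (4.3), $x^{\lambda_\sigma}$ is the symbol of an element of $1_CI1_C$.

It follows that $\operatorname{gr}(1_C\mathbf R/1_CI)$ is a finitely generated module over $S/(f)\otimes Q/(x^{\lambda_\sigma})_\sigma$. The first factor has dimension at most $n-1$. The second has dimension at most $n$, because $x^{\lambda_\sigma}$ does not vanish identically on the component of $\operatorname{Spec}Q$ indexed by $\sigma$. Passing to the associated graded preserves dimension, which proves (4). ∎

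### 4.2. The cellular resolution

Cut $E$ into bounded convex cells along the walls and the hyperplanes $z_a\in\mathbb Z$. The stabilizer $W_F\subset\widehat W$ of a cell $F$ fixes its barycenter. It is therefore generated by the reflections in the root walls containing $F$, and it fixes $F$ pointwise.

Let $\operatorname{St}(F)$ be the set of chambers whose closures contain $F$. By Lemma 2.1, all of these chambers meet $E$. Let $\mathcal L_F\subset\mathcal B_0$ be the category with these objects and with the morphisms supported in $W_F$. By Lemma 2.2, its morphism spaces have bases $\{b_w:w\in W_F\}$.

For any chamber $C$, let $F\cdot C$ be the chamber in $\operatorname{St}(F)$ that lies on the same side as $C$ of every wall containing $F$. Then
$$
\operatorname{dist}(C,D)=\operatorname{dist}(C,F\cdot C)+\operatorname{dist}(F\cdot C,D)\qquad\text{for all }D\in\operatorname{St}(F).\tag{4.6}
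$$

**Lemma 4.2.** *Let $w$ run over representatives of $W_F\backslash\widehat W$. For any chamber $C$, there is a decomposition of left $\mathcal L_F$-modules*
$$\mathcal B_0(C,-)=\bigoplus_w\mathcal L_F(F\cdot wC,-)\;\psi(wC,F\cdot wC)\,w,$$
*whose summands are isomorphic to the representable modules $\mathcal L_F(F\cdot wC,-)$. Likewise, $\mathcal B_0(-,C)$ is a direct sum of representable right modules.*

*Proof.* Multiply the basis element of $\mathcal L_F(F\cdot wC,D)$ indexed by $u\in W_F$ by $\psi(wC,F\cdot wC)w$. By (4.6), the result is the element $b_{uw}$ for a minimal gallery. These elements form a basis by Lemma 2.2. The statement for right modules is symmetric. ∎

We now filter by counting walls. For $b\in\mathcal B(C,C')$, let $\ell(b)$ be the maximum of $\operatorname{dist}(wC,C')$ over its support. Then $\ell(ab)\leq\ell(a)+\ell(b)$. The term $r_H$ of a root step contributes distance $0$, so expanding a product of steps gives the following.

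> $(*)$ If $b$ is attached to a dotted gallery with $r$ steps from $C$ to $C'$, then every $w\neq1$ in its support satisfies $\operatorname{dist}(wC,C')<r$.

In particular, a nonminimal gallery with $r$ steps has $\ell<r$, and so does the difference of two minimal galleries with $r$ steps and the same ends. Moreover, the elements with $\ell\leq r$ are spanned over $S$ by the $b_w$ with $\ell(b_w)\leq r$.

For chambers $C,C'$, consider the tensor products
$$\mathcal B_0(-,C')\otimes_{\mathcal L_F}\mathcal B_0(C,-).$$
If $F'$ is a face of $F$, then $\mathcal L_F\subset\mathcal L_{F'}$, so there is a map $a\otimes_Fb\mapsto a\otimes_{F'}b$. Form the cellular chain complex of $E$ with these coefficients. Let $P_\bullet(C,C')$ be its coinvariants for the action
$$g(a\otimes_Fb)=ag^{-1}\otimes_{gF}gb,\qquad g\in\widehat W.$$
The group $W_F$ acts trivially on the term for $F$ and on the orientation of $F$. So $P_j(C,C')$ has one tensor product as a summand for each orbit of $j$-dimensional cells.

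**Lemma 4.3.** *If $C$ meets $\{s\geq0\}$ and $C'$ meets $\{s\leq0\}$, then composition gives an exact sequence*
$$0\to P_n(C,C')\to\cdots\to P_0(C,C')\to\mathcal B_0(C,C')\to0.$$

*Proof.* By Lemmas 4.2 and 2.2, $P_\bullet$ has an $S$-basis indexed by all $w\in\widehat W$ and all cells $F$, of the form
$$[w,F]=\psi(D,C')\otimes_F\psi(wC,D)\,w,\qquad D=F\cdot wC.$$
Let $Y(w,F)$ be the finite set of walls that have $wC$ and $C'$ on one side and $F$ strictly on the other. The total number of steps in $[w,F]$ is
$$\operatorname{dist}(wC,C')+2\,|Y(w,F)|.$$

Filter $P_\bullet$ by the spans of the tensors $a\otimes b$ with $\ell(a)+\ell(b)\leq r$. The decomposition of Lemma 4.2 respects $\ell$, by (4.6). So this span has as a basis the $[w,F]$ with at most $r$ steps. By $(*)$, the symbol of $[w,F]$ does not depend on the minimal galleries chosen. The filtration is exhaustive and bounded below, so it suffices to prove that the associated graded complex is exact.

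Let $F'$ be a face of $F$, and put $D'=F'\cdot wC$. By (4.6), we may route the gallery from $wC$ to $D$ through $D'$. The image of $[w,F]$ at $F'$ is then
$$\psi(D,C')\,\psi(D',D)\otimes_{F'}\psi(wC,D')\,w.$$
We have $Y(w,F')\subset Y(w,F)$, and the gallery in the left factor is minimal exactly when equality holds. By $(*)$, the image in the associated graded is $[w,F']$ in that case and $0$ otherwise. Similarly, composition sends the symbol of $[w,F]$ to that of $b_w$ if $Y(w,F)=\emptyset$, and to $0$ otherwise.

The associated graded complex is therefore a direct sum of complexes $J_{w,Y}$. Here $J_{w,Y}$ consists of the cellular chains, with coefficients in $S$, on the cells with $Y(w,F)=Y$. We must show that $J_{w,\emptyset}$ resolves $S$ and that the other $J_{w,Y}$ are acyclic.

The cells with $Y(w,F)\subset Y$ form the intersection of $E$ with a family of closed half-spaces, each containing both $wC$ and $C'$. This set is convex. It is also nonempty, because some segment from $wC$ to $C'$ meets $E$. So its chain complex resolves $S$.

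Taking $Y=\emptyset$ proves the first assertion. In general, this chain complex contains $J_{w,\emptyset}$ as a quasi-isomorphic subcomplex. The acyclic quotient is filtered by the $J_{w,Y'}$ with $\emptyset\neq Y'\subset Y$. Induction on $|Y|$ shows that $J_{w,Y}$ is acyclic. ∎

*Proof of Proposition 2.5.* **Part (1).** Let $\tau$ be the central translation $s\mapsto s+1$. Apply Lemma 4.3 to the chambers $\tau^lC$ and $\tau^{-k}C'$, for $C,C'\in\mathcal C$ and $k,l\geq0$. This resolves $\mathcal B_{k+l}(C,C')$ by sums of the spaces
$$\mathcal B_k(-,C')\otimes_{\mathcal L_F}\mathcal B_l(C,-).$$
Summing over $k,C,C'$ gives a resolution by graded left $\mathbf R$-modules. By Lemma 4.2, its terms are direct sums of the modules $\bigoplus_{C'\in\mathcal C}\mathcal B_{\geq0}(D,C')$ with $D\in\operatorname{St}(F)$. Every such $D$ meets $E$, so it is $\widehat W$-conjugate to a member of $\mathcal C$. These modules thus have the form $\mathbf R1_C$, as required.

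**Part (2).** We first show that each representable module $\mathcal L_F(D,-)$ has injective dimension at most $n$.

The group $W_F$ acts on $S$ as a product of symmetric groups. Hence $Z=S^{W_F}$ is a polynomial ring in $n$ variables, and the Demazure operator $\partial_F$ of the longest element gives a perfect pairing $(f,g)\mapsto\partial_F(fg)$ on $S$ over $Z$.

Let $D^-\in\operatorname{St}(F)$ be the chamber opposite to $D$, and let $N=\operatorname{dist}(D,D^-)$ be the number of walls containing $F$. Define $\operatorname{tr}\colon\mathcal L_F(D,D^-)\to Z$ by applying $\partial_F$ to the coefficient of the basis element $\psi(D,D^-)$. We claim that $(a,b)\mapsto\operatorname{tr}(ab)$ is a perfect pairing
$$\mathcal L_F(D',D^-)\times\mathcal L_F(D,D')\to Z.$$

To see this, take $a=u^{-1}\psi(D',uD^-)f$ and $b=g\,\psi(wD,D')w$, with $u,w\in W_F$ and $f,g\in S$. Their product is a dotted gallery from $u^{-1}wD$ to $D^-$, with
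$$N-\operatorname{dist}(uD,D')+\operatorname{dist}(wD,D')$$
steps. Suppose that $\operatorname{dist}(wD,D')\leq\operatorname{dist}(uD,D')$. By $(*)$, $\operatorname{tr}(ab)=0$ unless $u=w$, and in that case $\operatorname{tr}(ab)=\partial_F(u^{-1}(fg))$. The pairing is thus block triangular with perfect diagonal blocks, which proves the claim.

It follows that $\mathcal L_F(D,-)\cong\operatorname{Hom}_Z(\mathcal L_F(-,D^-),Z)$. For every $\mathcal L_F$-module $M$, we obtain
$$\operatorname{Ext}^i_{\mathcal L_F}(M,\mathcal L_F(D,-))=\operatorname{Ext}^i_Z(M(D^-),Z)=0\qquad\text{for }i>n.$$
Since $\mathcal L_F$ is noetherian, the same bound holds for direct sums of representable modules.

Now let $\operatorname{Res}_F$ denote restriction from $R$-modules to $\mathcal L_F$-modules, and let $\operatorname{Ind}_F$ be its left adjoint. By Lemma 4.2, $\operatorname{Ind}_F$ is exact and $\operatorname{Res}_FR$ is a sum of representable modules. Hence
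$$\operatorname{Ext}^i_R(\operatorname{Ind}_F\operatorname{Res}_FL,R)=\operatorname{Ext}^i_{\mathcal L_F}(\operatorname{Res}_FL,\operatorname{Res}_FR)=0\qquad\text{for }i>n.$$

For $C,C'\in\mathcal C$, Lemma 4.3 gives a resolution of the bimodule $R$. Its terms are projective right modules by Lemma 4.2. Tensoring with $L$ therefore gives a resolution of $L$ of length $n$ by sums of the modules $\operatorname{Ind}_F\operatorname{Res}_FL$. Thus $\operatorname{Ext}_R^i(L,R)=0$ for $i>2n$. ∎

## References

- [BFN18] A. Braverman, M. Finkelberg, H. Nakajima, *Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II*, Adv. Theor. Math. Phys. 22 (2018).
- [BFN21] A. Braverman, M. Finkelberg, H. Nakajima, *Line bundles on Coulomb branches*, arXiv:1805.11826.
- [BK08] R. Bezrukavnikov, D. Kaledin, *Fedosov quantization in positive characteristic*, J. Amer. Math. Soc. 21 (2008).
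- [BPS01] D. Bayer, S. Popescu, B. Sturmfels, *Syzygies of unimodular Lawrence ideals*, J. Reine Angew. Math. 534 (2001).
- [CLS11] D. Cox, J. Little, H. Schenck, *Toric varieties*, Amer. Math. Soc., 2011.
- [HHL24] A. Hanlon, J. Hicks, O. Lazarev, *Resolutions of toric subvarieties by line bundles and applications*, Forum Math. Pi 12 (2024).
- [HS17] A. Hanany, M. Sperling, *Algebraic properties of the monopole formula*, arXiv:1611.07030.
- [HVdB07] L. Hille, M. Van den Bergh, *Fourier–Mukai transforms*, in *Handbook of tilting theory*, Cambridge Univ. Press, 2007.
- [Kal08] D. Kaledin, *Derived equivalences by quantization*, Geom. Funct. Anal. 17 (2008).
- [KK20] B. Keller, H. Krause, *Tilting preserves finite global dimension*, C. R. Math. 358 (2020).
- [KK86] B. Kostant, S. Kumar, *The nil Hecke ring and cohomology of $G/P$ for a Kac–Moody group $G$*, Adv. Math. 62 (1986).
- [KL09] M. Khovanov, A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009).
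- [Lon21] G. Lonergan, *Steenrod operators, the Coulomb branch and the Frobenius twist*, Compos. Math. 157 (2021).
- [LS10] T. Lam, M. Shimozono, *Quantum cohomology of $G/P$ and homology of affine Grassmannian*, Acta Math. 204 (2010).
- [MW24] M. McBreen, B. Webster, *Homological mirror symmetry for hypertoric varieties I*, Geom. Topol. 28 (2024).
- [OS09] E. Opdam, M. Solleveld, *Homological algebra for affine Hecke algebras*, Adv. Math. 220 (2009).
- [Sal87] M. Salvetti, *Topology of the complement of real hyperplanes in $\mathbb C^N$*, Invent. Math. 88 (1987).
- [Sta87] R. Stanley, *Generalized $h$-vectors, intersection cohomology of toric varieties, and related results*, Adv. Stud. Pure Math. 11 (1987).
- [ŠVdB21] Š. Špenko, M. Van den Bergh, *Tilting bundles on hypertoric varieties*, Int. Math. Res. Not. (2021).
- [SW24] A. Suter, B. Webster, *Tilting generator for the $T^*Gr(2,4)$ Coulomb branch*, arXiv:2409.01379.
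- [Tel21] C. Teleman, *The rôle of Coulomb branches in 2D gauge theory*, J. Eur. Math. Soc. 23 (2021).
- [VdB04] M. Van den Bergh, *Non-commutative crepant resolutions*, in *The legacy of Niels Henrik Abel*, Springer, 2004.
- [Web16] B. Webster, *Koszul duality between Higgs and Coulomb categories $\mathcal O$*, arXiv:1611.06541.
- [Web19] B. Webster, *Weighted Khovanov–Lauda–Rouquier algebras*, Doc. Math. 24 (2019).
- [WebI] B. Webster, *Coherent sheaves and quantum Coulomb branches I: tilting bundles from integrable systems*, arXiv:1905.04623.
- [WebII] B. Webster, *Coherent sheaves and quantum Coulomb branches II: quiver gauge theories and knot homology*, arXiv:2211.02099.
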